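\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=24mm]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}

\title[Scissors congruence and $M$-equivalence]
{Scissors Congruence and Free Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Two spaces are scissors congruent if they can be split into finitely many
locally closed pieces that are homeomorphic in pairs. We prove that
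pseudocompact spaces with topologically isomorphic free topological groups
are scissors congruent. The converse holds for all locally connected curves
other than local dendrites, and for a corresponding class of continua in
every finite dimension. For these spaces this solves the isomorphism problem
going back to Markov and Graev. We also prove a stable version for free
Abelian topological groups, and show that both isomorphism relations are
complete analytic already for plane curves.
\end{abstract}

\maketitle

\section{Introduction}

Spaces are assumed to be Tychonoff. We write $F(X)$ for the free topological
group of $X$ in the sense of Markov and $A(X)$ for its Abelian counterpart.
The relation $F(X)\cong F(Y)$ of topological isomorphism is known as
$M$-equivalence of $X$ and $Y$, and the relation $A(X)\cong A(Y)$ as
$A$-equivalence.

Markov \cite{Ma} asked whether $M$-equivalent spaces are homeomorphic. Graev
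\cite{Gr} showed that they need not be, and began the study of the problem
that remained.

\begin{question}\label{q:main}
Which topological relation between $X$ and $Y$ is expressed by
$F(X)\cong F(Y)$?
\end{question}

Most work on this question treats one property at a time. Covering
dimension, compactness and pseudocompactness are preserved by
$M$-equivalence; see \cite[Section~7.10]{AT}. Recent additions are countable
compactness, due to Huang \cite{Hu}, and the hereditary Baire property of
metrizable spaces, due to Krupski and Kucharski \cite{KK}. The earlier result
closest to ours says that each of two $M$-equivalent spaces is a countable
union of subspaces that embed in the other; see \cite{Pe} and
\cite[Section~7.10]{AT}. The embedded copies may overlap and need not cover
the other space. Complete answers to Question~\ref{q:main} have been found
for special classes, notably countable compact spaces \cite{Gr} and locally
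compact zero-dimensional separable metrizable spaces \cite{Ba}.

Call $X$ and $Y$ \emph{scissors congruent}, and write $X\equiv Y$, if there
are finite partitions
\[
 X=X_1\cup\dots\cup X_m,\qquad Y=Y_1\cup\dots\cup Y_m
\]
into locally closed sets such that $X_i$ is homeomorphic to $Y_i$ for each
$i$. Our main result needs no assumption on metrizability or dimension.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be $M$-equivalent spaces.
\begin{enumerate}
\item If $X$ and $Y$ are pseudocompact, in particular if they are compact or
countably compact, then $X\equiv Y$.
\item In general, $X$ and $Y$ have countable partitions into Borel sets that
are homeomorphic in pairs.
\end{enumerate}
\end{theorem}

A converse requires some restriction. The arc and the circle are scissors
congruent, since each is made of a convergent sequence and countably many
open intervals. They are not $M$-equivalent, since every continuous
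homomorphism $F(X)\to\R/\Z$ lifts to $\R$ when $X$ is an arc, but not when
$X$ is a circle. The next theorem gives large classes on which scissors
congruence is the complete answer. A \emph{curve} is a one-dimensional
metrizable continuum, and $H_d$ is the $d$-dimensional Hawaiian earring,
that is, the one-point compactification of $\omega\times\R^d$.

\begin{theorem}\label{thm:converse}
Let $X$ and $Y$ be metrizable continua satisfying one of the following
conditions.
\begin{enumerate}
\item[(a)] Both are locally connected curves, and neither is a local
dendrite.
\item[(b)] For some $d\ge1$, both are $d$-dimensional, $(d-1)$-connected and
locally $(d-1)$-connected, and both contain a copy of $H_d$.
\end{enumerate}
Then
\[
 F(X)\cong F(Y)\quad\Longleftrightarrow\quad X\equiv Y.
\]
\end{theorem}

For Abelian groups we obtain the same conclusions after passing to powers.
Let $nX$ be the topological sum of $n$ copies of $X$, so that
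$A(nX)\cong A(X)^n$ for finite $n$.

\begin{theorem}\label{thm:abelian}
If finite-dimensional compact metrizable spaces $X$ and $Y$ are
$A$-equivalent, then $nX\equiv nY$ for all sufficiently large integers $n$.
Under the hypotheses of Theorem~\ref{thm:converse}, one has
$A(X)^n\cong A(Y)^n$ for some positive integer $n$ if and only if
$nX\equiv nY$ for some positive integer $n$.
\end{theorem}

We do not know whether $n=1$ can be taken in the first assertion. Our last
result shows that the criterion of Theorem~\ref{thm:converse} cannot be
replaced by a Borel assignment of numerical or countable algebraic
invariants.

\begin{theorem}\label{thm:complexity}
On the hyperspace of non-empty compact subsets of $[0,1]^2$, both
$M$-equivalence and $A$-equivalence are analytic. Every analytic equivalence
relation on a Polish space is reducible to both of them by a single Borel
map whose values are locally connected curves.
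\end{theorem}

In particular, neither relation is Borel reducible to an orbit equivalence
relation of a Polish group \cite{KL}, and hence neither is Borel reducible to
homeomorphism of compact metrizable spaces \cite{Zi}.

Theorem~\ref{thm:main} is proved by a parallel form of the folding process
of Stallings \cite{St}, along which we transport a combinatorial vector
field in the sense of Forman \cite{Fo}. This matches the two bases without
making any choices, and the absence of choices is what makes the matching
piecewise continuous. As a by-product, the rank of a free group is well
defined in ZF (Corollary~\ref{cor:ZF}).

\section{Notation and preliminary facts}

The sets of elements of reduced length at most $n$ in $F(X)$ and $A(X)$ are
denoted by $F_n(X)$ and $A_n(X)$. We use $\oplus$ for topological sums and
allow $n=\omega$ in the notation $nX$. A \emph{compactum} is a compact
metrizable space, and $I=[0,1]$. For a locally compact space $U$, let
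$U^+=U\cup\{\infty\}$ be its one-point compactification; the point $\infty$
is isolated if $U$ is compact. A \emph{polyhedron} is a space triangulated by
a countable locally finite simplicial complex. Open subsets of polyhedra are
polyhedra. A family of sets in a metric space is \emph{null} if, for each
$\varepsilon>0$, only finitely many members have diameter greater than
$\varepsilon$.

\begin{proposition}\label{prop:known}
The following assertions hold.
\begin{enumerate}
\item $M$-equivalent spaces are $A$-equivalent.
\item Each $F_n(X)$ is closed in $F(X)$. On $F_n(X)\setminus F_{n-1}(X)$,
the letters of the reduced word are continuous functions and its exponents
are locally constant.
\item A pseudocompact subspace of $F(X)$, or of $A(X)$, lies in some
$F_n(X)$, or $A_n(X)$, respectively.
\item Let $d\ge1$, and let $P$ be a non-empty compactum that is
$(d-1)$-connected and locally $(d-1)$-connected. If $B$ is closed in a
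separable metrizable space $V$ and $\dim(V\setminus B)\le d$, then every
continuous map $B\to P$ extends over $V$.
\item An open cover of a metrizable space of dimension at most $d$ has an
open refinement that is the union of $d+1$ disjoint families.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1)--(3) see \cite[Sections~7.1, 7.5, 7.6 and 7.10]{AT}; the continuity
in (2) is due to Arhangel'skii and to Joiner \cite{Jo}. Assertion~(4) is the
Kuratowski--Dugundji theorem \cite[Chapter~III, Section~9]{Bo}, and (5) is
Ostrand's theorem \cite[Section~3.2]{En}.
\end{proof}

Passing to common refinements shows that $\equiv$ is an equivalence
relation. It is compatible with finite sums.

\begin{lemma}\label{lem:additive}
Let $h$ be a homeomorphism invariant with values in a commutative monoid,
defined on a class of spaces that is closed under locally closed subspaces.
Suppose that $h(\varnothing)=0$ and that $h(U)=h(B)+h(U\setminus B)$ whenever
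$B$ is closed in $U$. Then $X\equiv Y$ implies $h(X)=h(Y)$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_m$ be a partition of $X$ into locally closed sets. Choose
finitely many closed sets generating a Boolean algebra that contains every
$X_i$. Cutting along these closed sets one after another, we find that $h(X)$
is the sum of the values of $h$ on the atoms, and that $h(X_i)$ is the sum
over the atoms contained in $X_i$. Hence $h(X)=\sum_i h(X_i)$.
\end{proof}

\section{A necessary condition in Question~\ref{q:main}}

Let $X$ and $Y$ be disjoint non-empty sets, and fix an isomorphism
$\varphi\colon F(X)\to F(Y)$ of abstract free groups. No topology is used
before Lemma~\ref{lem:records}. The \emph{word} of $x\in X$ is the reduced
form of $\varphi(x)$, and the word of $y\in Y$ is the reduced form of
$\varphi^{-1}(y)$. We call $\varphi$ \emph{bounded} if the lengths of all
these words have a common bound.

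\begin{definition}
A \emph{procedure} is a deterministic algorithm working with finite strings
of integers and points of $X\cup Y$. It may copy points, and otherwise has
access to them only through two kinds of \emph{queries}: it may ask whether
two points are equal, and it may ask for the word of a point.

A set is \emph{coded} if it is presented as the image of a set of such
strings, called codes, and some procedure decides whether two codes have the
same image. A map between coded sets is \emph{computable} if some procedure
turns every code of an argument into a code of its value. Points of
$X\cup Y$ are their own codes, and finite sequences are coded term by term.
\end{definition}

Our graphs are connected and have a base vertex $*$. They may be infinite
and may have loops and multiple edges. Each edge has an origin, a terminus
and a label in $Y\cup\{1\}$. Edges with label $1$ are \emph{blank}. A path
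may cross edges in either direction, and its label is the corresponding
product in $F(Y)$. A path is \emph{reduced} if it does not backtrack.

A graph $\Gamma$ is \emph{marked} if the labels induce an isomorphism
$\pi_1(\Gamma,*)\to F(Y)$. In a marked graph each vertex $v$ is joined to $*$
by a unique reduced path $\gamma_v$ with label $1$. Existence follows from
the surjectivity of the marking and uniqueness from its injectivity.

\begin{definition}
A \emph{state} is a triple $(\Gamma,\sigma,\theta)$ with the following
properties.
\begin{enumerate}
\item $\Gamma$ is a marked graph.
\item To each vertex $v\ne *$, the map $\sigma$ assigns a directed edge
$e^{\pm1}$ starting at $v$; we say that $v$ \emph{uses} $e$. No edge is used
by two vertices. An edge that is not used is \emph{free}.
\item $\theta$ is a bijection from $X$ onto the set of free edges; we say
that $\theta(x)$ \emph{carries} $x$.
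\item The sets of vertices and edges are coded, and the empty string is a
code of $*$. The origin, terminus and label maps, the map
$v\mapsto\gamma_v$, and the maps $\sigma$, $\theta$, $\theta^{-1}$ are
computable.
\end{enumerate}
\end{definition}

The \emph{initial state} $(\Gamma_0,\sigma_0,\theta_0)$ is defined as
follows. For each $x\in X$ attach a circle at $*$, subdivided and labelled so
that it spells the word of $x$. Each subdivision vertex uses the edge
preceding it on its circle, and the last edge of the circle carries $x$. The
graph is marked because $\varphi$ is an isomorphism. Edges and subdivision
vertices are coded by pairs $(x,i)$. To compute $\gamma_v$, go back from $v$
to $*$ along the initial arc of the circle. If this arc has label $g$,
continue along the circles prescribed by $\varphi^{-1}(g)$, and then reduce.

We now describe two moves that turn states into states. Each comes with a
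map that sends the paths of the old graph to paths of the new graph with the
same labels.

\smallskip
\noindent\emph{Splitting at origins.} Consider all pairs $(v,y)$, with
$y\in Y$, such that some edge has origin $v$ and label $y$. For each such
pair add a vertex $m(v,y)$ and an edge $c(v,y)$ from $v$ to $m(v,y)$ with
label $y$. Make every old edge $e$ with origin $v$ and label $y$ blank, and
move its origin to $m(v,y)$. The image of $e$ is the path $c(v,y)\,e$. Edges
that were already blank are unchanged.

If $\sigma(v)=e$, where $e$ had label $y\in Y$ and is crossed from its origin
to its terminus, put
\[
 \sigma'(v)=c(v,y),\qquad \sigma'(m(v,y))=e.
\]
At all other old vertices put $\sigma'=\sigma$, and at all other new vertices
put $\sigma'(m(v,y))=c(v,y)^{-1}$. Put $\theta'=\theta$. \emph{Splitting at
termini} is defined symmetrically.

\begin{lemma}
A splitting turns a state into a state.
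\end{lemma}

\begin{proof}
By symmetry, consider a splitting at origins. The new edges form a forest,
and collapsing it undoes the map on paths. This map therefore induces an
isomorphism of fundamental groups. It preserves labels, so the new graph is
marked. Each new edge is used exactly once, and each old edge is used as many
times as before. Hence the free edges are unchanged.

Code $m(v,y)$ and $c(v,y)$ by a tag followed by a code of any old edge $e$
with origin $v$ and label $y$. Equality is decided by comparing origins and
labels. For an old vertex $u$, the new $\gamma_u$ is the reduced image of the
old one. If $u$ is the terminus of $e$, then $\gamma_{m(v,y)}$ is the
reduction of $e\,\gamma_u$. The other maps are computable by their
definitions.
\end{proof}

The \emph{depth} of a vertex $v$ is the length of the longest initial
segment of $\gamma_v$ consisting of blank edges. If a blank edge $e$ goes
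from $v$ to $v'$, then $\gamma_v$ is the reduction of $e\,\gamma_{v'}$. Thus
either $\gamma_v=e\,\gamma_{v'}$ or $\gamma_{v'}=e^{-1}\gamma_v$. So the
depths of the ends of a blank edge differ by one, and it is the first edge of
the path $\gamma$ at its deeper end.

\smallskip
\noindent\emph{Contraction.} Let $W$ be the set of vertices of depth $1$. For
$w\in W$, let $k(w)$ be the first directed edge of $\gamma_w$. It ends at a
vertex $p(w)$ of depth $0$. The edges $k(w)$ therefore form disjoint stars
with centres outside $W$. Collapse each star to its centre; note that
$*\notin W$. For a surviving vertex $v\ne *$ and for $x\in X$ put
\[
 \sigma'(v)=
 \begin{cases}
  \sigma(w)&\text{if }\sigma(v)=k(w)^{-1},\ w\in W,\\
  \sigma(v)&\text{otherwise,}
 \end{cases}
 \qquad
 \theta'(x)=
 \begin{cases}
  \sigma(w)&\text{if }\theta(x)=k(w),\ w\in W,\\
  \theta(x)&\text{otherwise.}
 \end{cases}
\]
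Directions are ignored in the second formula.

\begin{lemma}\label{lem:contraction}
A contraction turns a state into a state. A blank edge whose deeper end has
depth $\delta$ is collapsed by $\delta$ successive contractions.
\end{lemma}

\begin{proof}
We collapse a forest of blank edges, so the new graph is marked. Such a
collapse takes reduced paths to reduced paths. Hence the new $\gamma_v$ is
the image of the old one, and every positive depth drops by one. This proves
the second assertion.

The only collapsed edge at a vertex $w\in W$ is $k(w)$. There are three
cases.
\begin{enumerate}
\item[(i)] The edge $k(w)$ is used by $w$. Then it disappears together with
its user.
\item[(ii)] It is used by $p(w)$. Then $\sigma(w)$ survives, starts at $p(w)$
after the collapse, and is now used by $p(w)$.
\item[(iii)] It is free. Then $\sigma(w)$ survives, becomes free, and
receives the point carried by $k(w)$.
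\end{enumerate}
Distinct vertices $w$ use distinct edges. Every surviving edge that was not
used by a vertex of $W$ keeps its user or the point it carries. Thus
conditions (2) and (3) hold.

Surviving vertices and edges keep their codes. Membership in $W$ and the maps
$k$ and $p$ are read off from the paths $\gamma_v$. So the new incidence
maps, the new paths $\gamma_v$, and $\sigma'$ and $\theta'$ are computable.
To compute $(\theta')^{-1}(e)$, inspect the two old ends of $e$. If one of
them, $w$, used $e$, then we are in case~(iii) and return
$\theta^{-1}(k(w))$. Otherwise return $\theta^{-1}(e)$.
\end{proof}

For $j\ge1$, \emph{round $j$} consists of one splitting followed by $j^2$
contractions. The splitting is at origins if $j$ is odd and at termini if $j$
is even. Let $(\Gamma_j,\sigma_j,\theta_j)$ be the state after round $j$.
Every edge of $\Gamma_j$ lies on the image of an edge of $\Gamma_0$.

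The procedures for these states, and for the images of paths, have been
described uniformly in $j$. If $\varphi$ is bounded and $j$ is fixed, then
the paths $\gamma_v$ of $\Gamma_j$ have bounded length, and each procedure in
condition~(4) makes a bounded number of queries. Indeed, this holds for the
initial state, and it is preserved by each move, whose procedures call the
previous ones a bounded number of times.

\begin{lemma}\label{lem:rounds}
For an edge $e$ of $\Gamma_0$, let $D(e)$ be the larger of the lengths of the
paths $\gamma_v$ at its two ends.
\begin{enumerate}
\item If $j\ge D(e)+2$, then the image of $e$ in $\Gamma_j$ is a single
edge.
\item Let $\tau$ be a path of length $L$ in $\Gamma_0$, and let
$J\ge D(e)+2$ for all edges $e$ of $\tau$. If $j\ge J+L$, then the reduced
image $\tau_j$ of $\tau$ in $\Gamma_j$ has no blank edges and spells a
reduced word.
\end{enumerate}
\end{lemma}

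\begin{proof}
(1) A splitting adds one blank edge to the image of an edge of $\Gamma_0$,
and a contraction can only remove blank edges from it. Just after the $j$th
splitting, each such image thus has one non-blank edge and at most $j$ blank
ones. A vertex $u$ on the image of $e$ is then joined to the image of an end
of $e$ by at most $j$ blank edges. So the length of $\gamma_u$ is at most
$j+(j+1)D(e)\le j^2$. By Lemma~\ref{lem:contraction}, all blank edges in the
image of $e$ are collapsed during round $j$.

(2) Let $j\ge J$. By (1), the edges of $\tau_j$ are not blank, and their
images after every later round are single edges. If $\tau_j$ spells a reduced
word, then so does $\tau_{j+1}$. Otherwise two consecutive edges of $\tau_j$
have the same label and meet at a common origin or at a common terminus. One
of the next two rounds begins with a splitting of the corresponding kind. It
gives the images of these two edges the same non-blank edge, so the images
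coincide at the end of that round. Hence $\tau_{j+2}$ is shorter than
$\tau_j$ by at least two edges. This can happen at most $L/2$ times in
succession.
\end{proof}

Let $\beta_j(x)\in Y\cup\{1\}$ be the label of $\theta_j(x)$.

\begin{proposition}\label{prop:matching}
There are computable maps $\alpha\colon Y\to X$ and $y\mapsto j(y)\in\omega$
such that
\[
 \beta_j(\alpha(y))=y\qquad\text{for all }j\ge j(y).
\]
In particular, $\alpha$ is injective. If $\varphi$ is bounded, then $\alpha$
is bijective, $j(y)$ is bounded, and both are computed with a bounded number
of queries.
\end{proposition}

\begin{proof}
Let $\tau^y$ be the loop in $\Gamma_0$ that runs through the circles
prescribed by the word of $y$. Its label is $y$. By
Lemma~\ref{lem:rounds}(2), there is a least $j=j(y)$ such that its reduced
image in $\Gamma_j$ is a single edge $e$. This edge is a loop at $*$ with
label $y$. It is free, because $*$ uses no edge. Let $\alpha(y)$ be the point
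it carries. Both $j(y)$ and $\alpha(y)$ are computed by trying
$j=0,1,2,\dots$ in turn.

Follow $e$ through the next round, which we may assume to begin with a
splitting at origins. The edge $e$ becomes a free blank edge from $m=m(*,y)$
to $*$, and $m$ uses $c=c(*,y)$. Since $\gamma_m=e$, the first contraction
collapses $e$ and transfers $\alpha(y)$ to $c$, which becomes a loop at $*$
with label $y$. The remaining contractions do not affect it. By induction,
$\beta_j(\alpha(y))=y$ for all $j\ge j(y)$.

Suppose that $\varphi$ is bounded. Then the numbers $D(e)$ and the lengths of
the loops $\tau^y$ are bounded. So $j(y)$ is bounded, and so is the number of
queries. Apply Lemma~\ref{lem:rounds} to all edges and all paths $\gamma_v$
of $\Gamma_0$. For some $j$, which we take larger than every $j(y)$, each
vertex of $\Gamma_0$ is sent to $*$ and each edge to a single edge. Given
$x\in X$, the edge $\theta_j(x)$ is therefore a loop at $*$ with some label
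$y\in Y$. A marked graph has at most one such loop, so
$\theta_j(x)=\theta_j(\alpha(y))$ and $x=\alpha(y)$.
\end{proof}

The \emph{record} of a run of a procedure lists, in order, the outcome of
each equality query and the sequence of exponents of each word obtained.

\begin{lemma}\label{lem:records}
Suppose that $X$ and $Y$ are spaces and that $\varphi$ is a topological
isomorphism. Consider a procedure whose input ranges over $X$, or over $Y$.
The inputs with a given record form a locally closed set, and on this set
every point of the output depends continuously on the input.
\end{lemma}

\begin{proof}
The record up to a given moment determines the whole run up to that moment,
apart from the values of the points in memory. It also determines the next
query. We show by induction that the inputs with a given partial record form
a locally closed set $P$, on which each point in memory is a continuous
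function of the input. An equality query divides $P$ into a relatively closed
part and its complement. Suppose that the word of a point $z$ is requested.
This word is a continuous function from $P$ to $F(X)$ or to $F(Y)$. By
Proposition~\ref{prop:known}(2), it has a prescribed sequence of exponents on
a locally closed subset of $P$, and its letters are continuous there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ be a topological isomorphism. Let $Q_s\subseteq Y$ be the set
on which the procedure computing $j(y)$ and $\alpha(y)$ has record $s$. On
this set $j(y)$ has a constant value $j$. Let $P_t\subseteq X$ be the set on
which the procedure for $\beta_j$ has record $t$. By
Lemma~\ref{lem:records}, the non-empty sets
\[
 Y_{s,t}=Q_s\cap\alpha^{-1}(P_t)
\]
form a countable partition of $Y$ into locally closed sets. The map $\alpha$
takes $Y_{s,t}$ homeomorphically, with inverse $\beta_j$, onto
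\[
 X_{s,t}=\{x\in P_t:\beta_j(x)\in Q_s\text{ and }\alpha(\beta_j(x))=x\},
\]
and this set is locally closed in $X$.

If $X$ and $Y$ are pseudocompact, then $\varphi$ is bounded by
Proposition~\ref{prop:known}(3). In this case $\alpha$ is bijective and only
finitely many $j$ occur. The number of queries is bounded, and each query has
finitely many possible entries in a record. So there are only finitely many
sets $Y_{s,t}$, which proves~(1).

In general, the partition shows that the injection $\alpha$ preserves Borel
sets under images and preimages. By symmetry there is an injection
$\alpha'\colon X\to Y$ of the same kind. The set
\[
 B=\bigcup_{n\in\omega}(\alpha'\alpha)^n\bigl(Y\setminus\alpha'(X)\bigr)
\]
is Borel. The Cantor--Bernstein bijection $Y\to X$ equals $\alpha$ on $B$ and
$(\alpha')^{-1}$ off $B$. Intersecting $B$ with the pieces for $\alpha$, and
$Y\setminus B$ with the images of the pieces for $\alpha'$, proves~(2).
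\end{proof}

Kleppmann \cite{Kl} derived the following statement from the Boolean prime
ideal theorem.

\begin{corollary}\label{cor:ZF}
It is provable in \textup{ZF} that any two bases of a free group have the
same cardinality.
\end{corollary}

\begin{proof}
No choice is used in the proof of Proposition~\ref{prop:matching}, or in the
Cantor--Bernstein theorem.
\end{proof}

\section{An answer to Question~\ref{q:main} for highly connected continua}

For a non-empty compactum $X$, let $F_*(X)$ be the free topological group in
the sense of Graev, in which a base point of $X$ is the identity. Its
isomorphism class $[X]$ does not depend on the base point \cite{Gr}. The
group of a wedge $X\vee Y$ is the coproduct of $F_*(X)$ and $F_*(Y)$. Hence
$[X]+[Y]=[X\vee Y]$ defines a commutative monoid. Since $F(X)=F_*(X^+)$,
\begin{equation}\label{eq:markov}
 F(nX)\text{ has class }n[X]+n[S^0]\qquad(1\le n<\omega).
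\end{equation}
The first lemma is a known tool of Graev \cite{Gr} and Okunev \cite{Ok}.

\begin{lemma}\label{lem:retract}
If $K$ is a retract of a compactum $X$, then $[X]=[K]+[X/K]$.
\end{lemma}

\begin{proof}
Choose the base point in $K$. Let $r\colon X\to K$ be a retraction and
$q\colon X\to X/K$ the quotient map. The map $x\mapsto q(x)r(x)$ induces a
continuous homomorphism $F_*(X)\to F_*(X/K\vee K)$. Its continuous inverse is
induced by $q(x)\mapsto x\,r(x)^{-1}$ and the identity of $K$.
\end{proof}

Fix $d\ge1$. Let $\cA_d$ be the class of non-empty compacta of dimension at
most $d$ that are $(d-1)$-connected and locally $(d-1)$-connected. This class
contains $H_d$ and is closed under retracts. Put $\eta=[H_d]$, and call a
compactum $T$ \emph{negligible} if $[T]+\eta=\eta$. For $m\le\omega$ the
space $(m\R^d)^+$ is negligible, since its wedge with $H_d$ is $H_d$. In
particular, $\eta+\eta=\eta$.

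A \emph{hull} of a non-empty compactum $Z$ is a space $P\in\cA_d$ containing
$Z$ such that $P\setminus Z$ is a polyhedron. Hulls are supplied by a
classical construction, which we need in a relative form.

\begin{lemma}\label{lem:hull}
Let $Z$ be a non-empty closed subset of a compactum $V$. If $\dim V\le d$ and
$V\setminus Z$ is a polyhedron, then $Z$ has a hull containing $V$.
\end{lemma}

\begin{proof}
Triangulate $V\setminus Z$ by a null family of simplices, with vertices
$v_1,v_2,\dots$. Let $z_n\in Z$ be a point nearest to $v_n$. Choose an
embedding $i\colon Z\to I^{2d+1}$ and points $t_n\in(0,1/n)^{2d+1}$ in
general position. Send $z\in Z$ to $(i(z),0)$ and $v_n$ to $(i(z_n),t_n)$,
and extend linearly over the simplices. This embeds $V$ in the cube
$C=I^{4d+2}$, so that $V\setminus Z$ is a closed subpolyhedron of
$C\setminus Z$. Triangulate $C\setminus Z$ by a null family of simplices,
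with $V\setminus Z$ as a subcomplex. Let $P$ be the union of $Z$ and the
$d$-skeleton. It is a compactum of dimension at most $d$ containing $V$.

A map $S^k\to P$, where $k<d$, extends to a map of the ball into the convex
hull of its image. As in cellular approximation, push this extension off the
open simplices of dimension greater than $d$, from the top dimension
downwards. Values in $P$ stay fixed, and every other value moves within its
simplex. Since the simplices form a null family, the result is continuous.
For the same reason, spheres close to a point of $Z$ receive small fillings.
At its other points $P$ is locally a polyhedron. Hence $P\in\cA_d$.
\end{proof}

By Lemma~\ref{lem:hull} and Proposition~\ref{prop:known}(4), a non-empty
compactum of dimension at most $d$ belongs to $\cA_d$ if and only if it is a
retract of every compactum of dimension at most $d$ that contains it.

\begin{lemma}\label{lem:quotient}
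Let $Q\subseteq P$ be members of $\cA_d$.
\begin{enumerate}
\item The quotient $P/Q$ belongs to $\cA_d$.
\item If $P\setminus Q$ is a polyhedron, then $[P]+\eta=[Q]+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r\colon P\to Q$ be a retraction, let $q\colon P\to P/Q$ be the quotient
map, and let $o$ be the point $q(Q)$.

(1) Let $V\supseteq P/Q$ be a compactum with $\dim V\le d$. Regard
$P\setminus Q$ as a closed subset of $V\setminus\{o\}$, and extend the
restriction of $r$ to a map $\rho\colon V\setminus\{o\}\to Q$. The set
\[
 V'=(Q\times\{o\})\cup\{(\rho(v),v):v\in V\setminus\{o\}\}\subseteq Q\times V
\]
is a compactum of dimension at most $d$, and $(r,q)$ embeds $P$ in it. A
retraction $V'\to P$ fixes $Q$, so it induces a retraction of $V=V'/Q$ onto
$P/Q$.

(2) For a finite-dimensional polyhedron $L$, put $C(L)=(L\times[0,1))^+$.
Pushing the second coordinate towards $1$ contracts $C(L)$ to $\infty$. It
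also contracts the complement of $K\times[0,t]$ within itself, for every
compact $K\subseteq L$ and $t<1$. So $C(L)$ is contractible and locally
contractible, and hence is an absolute retract \cite[Chapter~V]{Bo}. For
$k<d$ the space $C(\omega\R^k)$ embeds in $H_d$, so its class is a summand of
$\eta$ by Lemma~\ref{lem:retract}. Its wedge with $C(m\R^k)$ at $\infty$ is
again $C(\omega\R^k)$. Thus $C(m\R^k)$ is negligible for $m\le\omega$.

Let $G$ be any polyhedron of dimension at most $d$, with skeleta $G^k$, and
put
\[
 R(G)=\bigl((G\times\{0\})\cup(G^{d-1}\times[0,1))\bigr)^+\supseteq G^+.
\]
In the chain
\[
 \{\infty\}\subseteq C(G^0)\subseteq\dots\subseteq C(G^{d-1})\subseteq R(G),
\]
each term is a retract of the next. The successive quotients have the form
$C(m\R^k)$ with $k<d$, or $(m\R^d)^+$. Therefore $R(G)$ is negligible.

Now take $G=P\setminus Q$, so that $G^+=P/Q$. Since
$\dim(G^{d-1}\times(0,1))\le d$, Proposition~\ref{prop:known}(4) gives a
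homotopy in $P$, fixed on $Q$, from the inclusion of $Q\cup G^{d-1}$ to the
restriction of $r$. Composed with $q$, it defines a retraction
$R(G)\to G^+$. Applying it to each copy separately, we obtain a retraction
$R(\omega G)\to(\omega G)^+$. As $R(\omega G)$ is negligible,
$[(\omega G)^+]$ is a summand of $\eta$. Since
$[G^+]+[(\omega G)^+]=[(\omega G)^+]$, the space $G^+$ is negligible. Finally,
$[P]=[Q]+[G^+]$ by Lemma~\ref{lem:retract}.
\end{proof}

\begin{theorem}\label{thm:stable}
If $X,Y\in\cA_d$ and $nX\equiv nY$ for a positive integer $n$, then
$n[X]+\eta=n[Y]+\eta$.
\end{theorem}

\begin{proof}
Let $U$ be a locally compact separable metrizable space with $\dim U\le d$.
Put
\[
 h(U)=[P]+\eta,\qquad\text{where $P$ is a hull of }U^+.
\]
If $P'$ is another hull, glue $P$ and $P'$ along $U^+$. By
Lemma~\ref{lem:hull}, the result lies in a third hull $P''$. The sets
$P''\setminus P$ and $P''\setminus P'$ are open in a polyhedron, so
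$[P]+\eta=[P'']+\eta=[P']+\eta$ by Lemma~\ref{lem:quotient}(2). Thus $h$ is a
well-defined homeomorphism invariant. Its values lie in the monoid of classes
$[T]+\eta$, whose neutral element is $\eta=h(\varnothing)$.

Let $B$ be closed in $U$, and let $Q$ be a hull of $B^+$. Glue $Q$ to $U^+$
along $B^+$, and use Lemma~\ref{lem:hull} to find a hull $P$ of $U^+$
containing the result. By Lemma~\ref{lem:quotient}(1), the space $P/Q$ is a
hull of $U^+/B^+=(U\setminus B)^+$. Lemma~\ref{lem:retract} now gives
\[
 h(U)=h(B)+h(U\setminus B).
\]
So $n\,h(X)=n\,h(Y)$ by Lemma~\ref{lem:additive}.

The arc is a hull of a two-point space, and it is negligible by
Lemma~\ref{lem:quotient}(2) with $Q$ a point. Hence $h(\{x\})=\eta$ for
$x\in X$. Since $X$ is a hull of $(X\setminus\{x\})^+=X$, we get
$h(X)=[X]+\eta$. Likewise $h(Y)=[Y]+\eta$.
\end{proof}

\begin{lemma}\label{lem:absorb}
If a locally connected curve $X$ is not a local dendrite, then
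$[X]+[H_1]=[X]$.
\end{lemma}

\begin{proof}
Such a curve contains arbitrarily small simple closed curves. Choose a point
$p$ such that every neighbourhood of $p$ contains one. We construct finite
graphs $\{p\}=G_0\subseteq G_1\subseteq\cdots$ in $X$, and open arcs $J_n$
that are open in $G_n$ and satisfy $\overline{J_n}\cap G_{n-1}=\varnothing$,
so that $G_n\setminus(J_1\cup\dots\cup J_n)$ is connected.

At step $n$, take an arcwise connected open neighbourhood $O$ of $p$ of
diameter less than $1/n$. Choose it so that it misses $\overline{J_i}$ for
$i<n$ and contains no simple closed curve of $G_{n-1}$. Let $C\subseteq O$ be
a simple closed curve. If $C$ meets $G_{n-1}$, add one component of
$C\setminus G_{n-1}$. Otherwise add $C$, together with an arc in $O$ that
joins $C$ to $G_{n-1}$ and meets them only at its ends. Let $J_n$ be an open
subarc of the added part of $C$ whose closure misses $G_{n-1}$ and the
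joining arc.

The sets $K=\bigcup_nG_n$ and $T=K\setminus\bigcup_nJ_n$ are continua. Away
from $p$ they are locally finite graphs. A continuum cannot fail to be
locally connected at just one point \cite[Chapter~V]{Na}, so $K,T\in\cA_1$.
Moreover, $K/T=(\omega\R)^+=H_1$. By Lemma~\ref{lem:retract},
\[
 [X]=[X/K]+[T]+[H_1],
\]
and the assertion follows from $[H_1]+[H_1]=[H_1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Necessity is Theorem~\ref{thm:main}. For sufficiency, take $d=1$ in
case~(a). In both cases $X,Y\in\cA_d$. We have $[X]+\eta=[X]$, by
Lemma~\ref{lem:absorb} in case~(a), and in case~(b) because $H_d$ is a
retract of $X$. The same holds for $Y$. By Theorem~\ref{thm:stable} and
\eqref{eq:markov},
\begin{equation}\label{eq:sufficient}
 nX\equiv nY\quad\Longrightarrow\quad F(nX)\cong F(nY)
 \qquad(1\le n<\omega).
\end{equation}
The case $n=1$ completes the proof.
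\end{proof}

\section{The Abelian case}

Huang's argument in \cite{Hu} rests on the identity saying that the
coefficient of $x$ in $\varphi^{-1}(\varphi(x))$ is $1$, which is used there
to find one non-zero term. We use all the terms, and the identity in both
directions.

\begin{lemma}\label{lem:sheets}
Let $X$ and $Y$ be compacta with $\dim X<\infty$, and let
$f\colon X\to A(Y)$ be continuous. Write $f(x)=\sum_y a(x,y)\,y$. Then
$\{(x,y):a(x,y)\ne0\}$ is a finite disjoint union of graphs of continuous
maps defined on locally closed subsets of $X$, with $a$ constant on each
graph.
\end{lemma}

\begin{proof}
Choose $N$ with $f(X)\subseteq A_N(Y)$. The elements of $A_N(Y)$ with at most
$s$ distinct letters form a compact set. So the set $X(s)$ of points $x$ for
which $f(x)$ has exactly $s$ distinct letters is locally closed.

Suppose that $x_n\to x$ in $X(s)$. Every subsequence has a further
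subsequence along which $f(x_n)=\sum_{i=1}^s k_iy_{n,i}$, with fixed $k_i$
and with $y_{n,i}\to y_i$. Then $f(x)=\sum_ik_iy_i$, and the $y_i$ are
distinct because $x\in X(s)$. Take disjoint neighbourhoods of the letters of
$f(x)$. It follows that, for $x'\in X(s)$ close to $x$, the element $f(x')$
has exactly one letter in each of them. This letter has the same coefficient
as the corresponding letter of $f(x)$, and it depends continuously on $x'$.

Thus $X(s)$ is covered by relatively open sets on which $f=\sum_ik_if_i$,
where the $f_i$ are continuous and have pairwise distinct values. By
Proposition~\ref{prop:known}(5), finitely many open sets suffice if we allow
the $k_i$ to be locally constant. Make these sets disjoint by taking
successive differences, and divide them according to the finitely many values
of $(k_1,\dots,k_s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
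Let $\varphi\colon A(X)\to A(Y)$ be a topological isomorphism. Write
$\varphi(x)=\sum_ya(x,y)\,y$ and $\varphi^{-1}(y)=\sum_xb(x,y)\,x$, and put
$w=ab$. Comparing coefficients in $\varphi^{-1}\varphi(x)=x$ and
$\varphi\varphi^{-1}(y)=y$ gives
\[
 \sum_yw(x,y)=1\quad(x\in X),\qquad \sum_xw(x,y)=1\quad(y\in Y).
\]
Apply Lemma~\ref{lem:sheets} to $\varphi$ and to $\varphi^{-1}$, and
intersect the resulting graphs. This divides $\{w\ne0\}$ into finitely many
locally compact sets $R_i$, on which $w$ has constant values $w_i$. The two
projections map $R_i$ homeomorphically onto sets $X_i\subseteq X$ and
$Y_i\subseteq Y$. These are locally compact, and hence locally closed. The
identities above become
\[
 \sum_iw_i\mathbf 1_{X_i}=\mathbf 1_X,\qquad
 \sum_iw_i\mathbf 1_{Y_i}=\mathbf 1_Y.
\]
Let $Z_+=\bigoplus_{w_i>0}w_iR_i$ and $Z_-=\bigoplus_{w_i<0}|w_i|R_i$.
Partition $X$ into finitely many locally closed sets on which all
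$\mathbf 1_{X_i}$ are constant, and do the same for $Y$. Counting the copies
of each piece, we obtain
\[
 X\oplus Z_-\equiv Z_+\equiv Y\oplus Z_-.
\]

Put $k=\sum_{w_i<0}|w_i|$. The space $Z_-$ is a locally closed subspace of
$kX$, and its complement is a disjoint union of two locally closed sets.
Adding these to both sides gives $X\oplus kX\equiv Y\oplus kX$. Similarly,
$X\oplus kY\equiv Y\oplus kY$. For $n\ge2k$ we can now replace copies of $X$
by copies of $Y$ one at a time:
\[
 nX\equiv(n-k)Y\oplus kX\equiv nY.
\]
This proves the first assertion. The second follows from the first, applied
to $nX$ and $nY$, together with \eqref{eq:sufficient} and
Proposition~\ref{prop:known}(1).
\end{proof}

\section{The complexity of Question~\ref{q:main}}

Let $S=I^2$. Embeddability between non-degenerate dendrites in $S$ is a
complete analytic quasi-order \cite{MR}. Consequently, every analytic
equivalence relation is Borel reducible to mutual embeddability of such
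dendrites \cite{LR}. We convert mutual embeddability into scissors congruence
by an absorption argument. The idea of passing from a complete quasi-order to
an isomorphism relation in this way is due to Ferenczi, Louveau and Rosendal
\cite{FLR}.

For a non-empty nowhere dense compact set $K\subseteq S$, let $\cW(K)$ be the
family of maximal closed dyadic subsquares of $S$ that miss $K$. This is an
infinite null family with disjoint interiors. It covers $S\setminus K$ and
accumulates exactly at the points of $K$. For a dyadic square $Q$, let $s_Q$
be the positive homothety of $S$ onto the square concentric with $Q$ and of
half its side. For a finite sequence $u=(Q_1,\dots,Q_n)$ put
$s_u=s_{Q_1}\circ\dots\circ s_{Q_n}$. For a non-degenerate dendrite
$D\subseteq S$ define
\[
 Z(D)=\overline{\bigcup\{s_u(D):u\in\cW(D)^{<\omega}\}}.
\]
Then $Z(D)$ is the disjoint union of $D$ and the clopen sets $s_Q(Z(D))$,
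$Q\in\cW(D)$. Its components are the dendrites $s_u(D)$ and one point for
each infinite sequence in $\cW(D)$. In particular, $Z(D)$ is nowhere dense in
$S$, and each of its non-empty open subsets contains a copy of $D$. Let
$P(D)$ be obtained from $S$ by removing the interiors, taken in the plane, of
all squares in $\cW(Z(D))$.

\begin{lemma}\label{lem:P}
If a locally compact space $U$ embeds in $Z(D)$, then
$Z(D)\oplus U\equiv Z(D)$. The space $P(D)$ is a locally connected curve, is
not a local dendrite, and satisfies $P(D)\equiv Z(D)$.
\end{lemma}

\begin{proof}
Write $Z=Z(D)$. Since $Z\setminus D$ is homeomorphic to $\omega Z$, the space
$Z$ contains a locally closed copy of $\omega U$. Hence
$Z\equiv\omega U\oplus W$ for some $W$, which gives the first assertion.

Join two points of $P(D)$ by a segment. Replace its passage through each
removed square by an arc on the boundary of that square, at most twice as
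long. We obtain a path in $P(D)$ whose length is at most twice the distance
between the points. So $P(D)$ is a locally connected continuum. It is nowhere
dense in the plane and contains arbitrarily small simple closed curves.
Finally, $P(D)\setminus Z$ is a locally finite graph. Its set of vertices and
the union of its open edges both embed in an arc, and hence in $Z$. The first
assertion now gives $P(D)\equiv Z$.
\end{proof}

\begin{lemma}\label{lem:reduction}
For non-degenerate dendrites $D,D'\subseteq S$, the following are equivalent.
\begin{enumerate}
\item Each of $D$ and $D'$ embeds in the other.
\item $P(D)$ and $P(D')$ are $M$-equivalent.
\item $P(D)$ and $P(D')$ are $A$-equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1)$\Rightarrow$(2). Let $g\colon D\to D'$ be an embedding. Enumerate
$\cW(D)$ as $Q_1,Q_2,\dots$, and let $z_n\in D$ be a point nearest to $Q_n$.
Choose distinct squares $\nu(Q_n)\in\cW(D')$ lying in the $1/n$-ball about
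$g(z_n)$. Define $G\colon Z(D)\to Z(D')$ by
\[
 G(s_u(z))=s_{\nu(u)}(g(z))\qquad(z\in D),
\]
and send the point determined by an infinite sequence $u$ to the point
determined by $\nu(u)$. This map is injective. It is continuous at points of
$D$ by the choice of $\nu$. It is then continuous at points of $s_u(D)$,
since $s_u(Z(D))$ is clopen and $G\circ s_u=s_{\nu(u)}\circ G$. It is
continuous at the remaining points because the diameter of $s_{\nu(u)}(S)$
tends to zero as the length of $u$ grows.

Thus $Z(D)$ and $Z(D')$ embed in each other. By Lemma~\ref{lem:P},
\[
 P(D)\equiv Z(D)\equiv Z(D)\oplus Z(D')\equiv Z(D')\equiv P(D'),
\]
and Theorem~\ref{thm:converse} applies.

(2)$\Rightarrow$(3) is Proposition~\ref{prop:known}(1).

(3)$\Rightarrow$(1). By Theorem~\ref{thm:abelian} and Lemma~\ref{lem:P}, we
have $nZ(D)\equiv nZ(D')$ for some $n\ge1$. A locally closed set with empty
interior is nowhere dense, so one of the pieces of $nZ(D)$ has non-empty
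interior. This piece contains a copy of $D$. Hence $D$ embeds in a component
of $nZ(D')$, and therefore in $D'$. The other embedding follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
For a fixed dyadic square $Q$, the condition $Q\in\cW(K)$ is Borel in $K$.
An open set meets $Z(D)$ if and only if it meets some $s_u(D)$ with
$u\in\cW(D)^{<\omega}$. It meets $P(D)$ if and only if it meets $Z(D)$ or the
boundary of a square in $\cW(Z(D))$. So $D\mapsto P(D)$ is Borel, and
Lemma~\ref{lem:reduction} gives the required reduction.

The spaces $F_n(S)$ are compacta, and $F_n(X)$ is a subspace of $F_n(S)$
depending continuously on the compact set $X\subseteq S$. Non-empty compact
sets $X,Y\subseteq S$ are $M$-equivalent if and only if, for some $n$, there
are compact sets $G,G'\subseteq S\times F_n(S)$ such that
\begin{enumerate}
\item[(i)] $G$ and $G'$ are graphs of maps $X\to F_n(Y)$ and $Y\to F_n(X)$;
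\item[(ii)] the induced homomorphisms are inverse to each other.
\end{enumerate}
Condition~(i) is Borel in $(X,Y,G,G')$. Given (i), condition~(ii) fails
exactly when, possibly after exchanging $G$ and $G'$, there are $k\le n$,
signs $\varepsilon_i$ and pairs
\[
 (x,\,y_1^{\varepsilon_1}\cdots y_k^{\varepsilon_k})\in G,\qquad
 (y_i,g_i)\in G'\quad(i\le k)
\]
with $g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}\ne x$. This describes a
projection of a $\sigma$-compact set, and so is a Borel condition. Hence
$M$-equivalence is analytic. The same argument with $A_n$ in place of $F_n$
applies to $A$-equivalence.
\end{proof}

\end{document}
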